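\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, latexsym}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newenvironment{proof}[1]{\noindent\textbf{#1}}{\hfill $\Box$\vspace{2ex}}
\newenvironment{observation}[1]{\vspace{2ex}\noindent\textbf{#1}}{\hfill $\Box$\vspace{2ex}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Rl}{\operatorname{Re}}
\newcommand{\Rc}{\operatorname{Ric}}

\title{Local Calabi-Yau manifolds as limits of compact ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the local Calabi-Yau manifolds of Bryant and Matessi can be
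seen, to any accuracy, inside compact Calabi-Yau manifolds of higher
dimension. More generally, let $M$ be a compact, real-analytic, stably
parallelizable Lagrangian submanifold of any Calabi-Yau manifold, complete or
not. A neighborhood of $M$, multiplied by a neighborhood of a small sphere in
a Stenzel metric, is a smooth collapsed limit of open subsets of compact
Calabi-Yau manifolds with full holonomy. When $M$ is special Lagrangian its
moduli space converges as well. There are two applications. Every closed,
stably parallelizable Riemannian manifold, in particular every oriented
3-manifold with any metric, is almost isometric to a factor of an embedded
special Lagrangian submanifold of a compact Calabi-Yau manifold, the other
factor being arbitrarily small. And every real-analytic Hessian metric is
locally a limit of the metrics of McLean and Hitchin on moduli spaces of
special Lagrangian submanifolds of compact Calabi-Yau manifolds.
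\end{abstract}

\section{Introduction}
Special Lagrangian geometry has two sources of examples, and they have had
little to do with each other. The Cauchy-Kowalevsky theorem produces small,
incomplete Calabi-Yau manifolds with a great deal of freedom. Yau's
theorem~\cite{yau} produces compact ones, which are those of interest in
Mirror Symmetry, but they come in finite-dimensional families and their
metrics are not explicit. It is natural to ask how much of the local freedom
survives in the compact case. The answer given here is that all of it does, up
to arbitrarily small errors, provided that one may add small extra dimensions.

We begin with the definitions. An \textbf{almost Calabi-Yau manifold}
$(Z,\Omega,\omega)$ is a complex manifold of dimension $m$ with a nowhere
vanishing holomorphic $m$-form $\Omega$ and a K\"ahler form
$\omega$~\cite{joyce}. It is \textbf{Calabi-Yau} if
\[ \omega^m = \mathrm{const}\cdot\Omega\wedge\overline\Omega , \]
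and then $\omega$ is Ricci-flat and real-analytic. We assume neither
compactness nor completeness unless we say so. A submanifold $M$ of real
dimension $m$ is \textbf{special Lagrangian} if $\omega$ and $\Img\Omega$
vanish on it. We allow ourselves to multiply $\Omega$ by a constant.

McLean~\cite{mclean} proved that the special Lagrangian deformations of a
compact $M$ form a manifold of dimension $b_1(M)$. It has a local affine
coordinate $b\in H^1(M,\R)$, defined by $db(V)=[\iota_V\omega]$ for a
variational vector field $V$, and a Riemannian metric
\begin{equation}\label{mclean}
 \mathcal G(V,V')=\pm\frac{\int_M\iota_V\omega\wedge\iota_{V'}\Img\Omega}
 {\int_M\Rl\Omega}.
\end{equation}
In the Calabi-Yau case this is the $L^2$ product of harmonic one-forms divided
by the volume, which is constant. Hitchin~\cite{hitchin} showed that
$\mathcal G$ is the Hessian of a function of $b$. From it he built the
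semi-flat K\"ahler metric on the space of special Lagrangian submanifolds with
flat line bundles, which for tori is the mirror proposed by Strominger, Yau
and Zaslow~\cite{syz}. His structure is Calabi-Yau exactly when
$\det\mathcal G$ is constant.

On the local side, Bryant~\cite{bryant} proved that every closed, oriented,
real-analytic Riemannian 3-manifold is isometric to a special Lagrangian
submanifold of some Calabi-Yau manifold; see Doicu~\cite{doicu} for higher
dimensions. Matessi~\cite{matessi} gave another proof for tori, realized a
large class of one-parameter families of metrics on $T^3$ by families of
special Lagrangian tori, and deduced that $\det\mathcal G$ need not be
constant. He asked which of his families can be seen in compact Calabi-Yau
manifolds. On the compact side there are real loci, and there are gluing
constructions near degenerations, such as those of Chiu and
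Lin~\cite{chiulin} and of Chiu, Li and Lin~\cite{cll}. In these the geometry of
the submanifold is either unknown or dictated by the degeneration.

Our main result (Theorem~\ref{main}) is an approximation theorem for the
ambient metric. Take any Calabi-Yau manifold $Z$ and a compact real-analytic
Lagrangian submanifold $M$ with stably trivial tangent bundle. We construct
compact, simply connected Calabi-Yau manifolds containing an open set which
is, as closely as we like in $C^\infty$, the product of a neighborhood of $M$
in $Z$, a neighborhood of a small sphere in Stenzel's metric, and a very small
Fermat hypersurface. Every point of $Z$ lies on a small Lagrangian torus, so
no local Ricci-flat K\"ahler geometry is excluded.

If $M$ is special Lagrangian, then $M$ and its nearby deformations, multiplied
by two spheres, persist in the compact manifolds (Theorem~\ref{families}). So
every one of Matessi's families can be seen in this sense
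(Corollary~\ref{tori}), and Bryant's theorem has a compact counterpart
(Corollary~\ref{isometric}). Finally we show that $\mathcal G$ can approximate
any real-analytic Hessian metric (Corollary~\ref{hessian}). Thus compactness
does not make Hitchin's metric Ricci-flat, and it does not impose any other
closed local condition on it. The dimension of our compact manifolds grows as
the approximation improves, and we make no claim about compact threefolds.

The proof passes through manifolds of positive Ricci curvature. We first place
$M\times S^a$ in a Fano quadric bundle $B$, with a K\"ahler metric which has
the required jet along it. Ricci curvature is made positive by taking the
dimension of the quadrics large. This device is familiar from warped products
in Riemannian geometry~\cite{lott}. We then make the metric equal to the given
Ricci-flat one near $M\times S^a$, keeping $\Rc\geq0$, with the help of a
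logarithmic cut-off as in B\"ar and Hanke~\cite{bh}. Next the Ricci form is
approximated by divisors which avoid $M\times S^a$, by the method of
Demailly~\cite{demailly} and of Duval and Sibony~\cite{ds}. Each divisor is the
discriminant of a compact Calabi-Yau manifold fibred over $B$. The collapsing
theory begun by Gross and Wilson~\cite{gw}, in the form due to
Tosatti~\cite{tosatti} and to Hein and Tosatti~\cite{ht}, then identifies its
Ricci-flat metric.

\textbf{Notations.} The letter $r$ denotes the distance from the submanifold
under discussion. Cut-off functions are smooth, take values in $[0,1]$ and are
all called $\chi$. A family of tensors is $O(\eps^\infty)$ if each of its
$C^j$ norms, taken in a fixed metric, is smaller than any power of $\eps$ as
$\eps\to0$. On a K\"ahler manifold $\Delta v$ is the trace of $\ddb v$, and
$|\partial v|^2$ is the trace of $i\partial v\wedge\bar\partial v$.

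\section{Complexifications and quadrics}
A real-analytic Lagrangian submanifold $M$ of a K\"ahler manifold $Z$ is
totally real, so $Z$ is a complexification of it. By Bruhat and
Whitney~\cite{bw}, any two complexifications are biholomorphic near $M$.

\begin{lem}\label{potential}
Suppose that $\omega$ is real-analytic. Near $M$ there is a unique
real-analytic function $\Phi$, vanishing along $M$ together with $d\Phi$, such
that $\omega=\ddb\Phi$. It is comparable to $r^2$, and
$|\partial\Phi|^2=2\Phi+O(r^3)$.
\end{lem}
\begin{proof}{Proof.}
Take holomorphic coordinates $x_j+iy_j$ in which $M=\{y=0\}$, and a local
potential $\Phi_0$. Since $M$ is Lagrangian, the form
$\sum(\partial\Phi_0/\partial y_j)\,dx_j$ is closed on $M$, and so locally
equal to $dv$. Subtract from $\Phi_0$ the real part of the holomorphic
extension of $\Phi_0|_M-iv$. The result vanishes along $M$ with its
differential. A pluriharmonic function with this property is zero, so the
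local solutions agree. Finally
$\Phi=2\sum\Phi_{j\bar k}\,y_jy_k+O(r^3)$, which gives the last two claims.
\end{proof}

The following two Calabi-Yau manifolds will supply the extra dimensions.

\begin{observation}{Example 1.}
Let $W^a_\rho=\{\xi\in\C^{a+1}:\sum\xi_j^2=\rho^2\}$ and put
$\tau=|\xi|^2-\rho^2=2|\Img\xi|^2$. Stenzel~\cite{stenzel} constructed a
Calabi-Yau structure on $W^a_\rho$ whose holomorphic form is the residue form
and whose K\"ahler potential is a smooth function of $\tau$. We normalize the
potential to be $\tau+O(\tau^2)$. The real locus $S^a$ is special Lagrangian,
and it is a round sphere of radius proportional to $\rho$.
\end{observation}

\begin{observation}{Example 2.}
For even $k\geq6$ let
$F_k=\{\eta_1^k+\dots+\eta_{k-1}^k=t^k\}\subset\CP^{k-1}$. Let $\Omega_F$ be
its residue form and $\omega_F$ the Ricci-flat form in the hyperplane class,
whose holonomy is $SU(k-2)$. Complex conjugation is an isometry, so the real
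locus, which is a sphere $S^{k-2}$, is special Lagrangian.
\end{observation}

Recall that $M$ is \textbf{stably parallelizable} if the sum of $TM$ and some
trivial bundle is trivial. Tori and oriented 3-manifolds are examples. The
first half of the next lemma is the classical argument of
Seifert~\cite{seifert}.

\begin{lem}\label{model}
Let $M$ and $\Phi$ be as in Lemma~\ref{potential}, with $M$ compact, connected
and stably parallelizable. There are integers $d\leq N$, a real-analytic
embedding of $M$ in the chart $x_0\neq0$ of $\RP^N$, and real homogeneous
polynomials $f_1,\dots,f_c$ of degree $d$ and $p$ of degree $2d$, with $p>0$
on $M$, such that:
\begin{enumerate}
\item $P_\rho=\sum f_j^2-\rho^2p$ defines a smooth hypersurface of $\CP^N$ for
all small $\rho>0$;
\item putting $w=(f_1,\dots,f_c)/\sqrt p$, there is a holomorphic map $z$,
equal to the identity on $M$, such that $(z,w)$ identifies a neighborhood of
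$M$ in $\CP^N$ with a neighborhood of $M\times\{0\}$ in $Z\times\C^c$;
\item there are $\lambda>0$ and a smooth positive function $H$ on
$\C^{N+1}\setminus\{0\}$, with $H(\alpha x)=|\alpha|^{2d}H(x)$, such that
$\ddb\log H$ is a K\"ahler form on $\CP^N$ and, near $M$,
\[ H=|p|\,\big(e^{\lambda\Phi(z)}+\lambda|w|^2\big). \]
\end{enumerate}
\end{lem}
\begin{proof}{Proof.}
Embed $M$ in a Euclidean space with trivial normal bundle. In a tubular
neighborhood it is the regular zero set of a smooth map to some $\R^{c}$.
Approximate this map in $C^1$ by polynomials of degree at most $d$. The new
zero set is diffeomorphic to $M$, hence analytically so~\cite{grauert}. Add new
variables, and the linear equations which set them equal to zero, until the
number $N$ of variables is at least $d$. Then homogenize all the equations to
degree $d$ with powers of $x_0$. This gives the $f_j$.

Let $Q=\sum x_i^2$. Choose a real $p$ close to $Q^d$ for which $P_1$ has
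nonzero discriminant. The discriminant of $P_\rho$ is then a nonzero
polynomial in $\rho$, which proves (1). The complex zero set of the $f_j$ is a
complexification of $M$, so near $M$ we can identify it with $Z$. Let $z$ be
the holomorphic extension of the nearest point projection of $\R^N$ onto $M$.
This proves (2).

For (3), take $\chi$ supported near $M$ and equal to $1$ on a smaller
neighborhood, and put
\[ H_0=|x|^{2d}\exp\Big(\chi\cdot\big(\log|p/Q^d|+\kappa r^2\big)\Big). \]
If $p$ is close enough to $Q^d$ and $\kappa>0$ is small, then
$\ddb\log H_0>0$. Near $M$ we have $\log(H_0/|p|)\geq\kappa r^2$, because
$|x|^2\geq|Q|$, and both sides vanish on $M$. Let $H_1$ be the expression in
(3). Its logarithm is strictly plurisubharmonic, and for small $\lambda$ we
have $0\leq\log(H_1/|p|)\leq\kappa r^2/2$ on a fixed tube around $M$. Hence
for small $\eta>0$ we have $\log H_1>\log H_0-\eta$ near $M$, and the opposite
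inequality near the boundary of the tube. Define $\log H$ to be a regularized
maximum of these two functions in the tube, and $\log H_0-\eta$ outside it.
\end{proof}

\section{Approximation by compact Calabi-Yau manifolds}
Let $(Z,\Omega,\omega)$ be a Calabi-Yau manifold and let $M\subset Z$ be a
compact, connected, real-analytic, stably parallelizable Lagrangian
submanifold. We write $(\Omega_1,\omega_1)$ for the product Calabi-Yau
structure on $Z\times W^a_\rho$, and $L=M\times S^a$.

\begin{thm}\label{main}
For every sufficiently small $\rho>0$ there are an integer $a\geq3$ and a
neighborhood $U$ of $L$ in $Z\times W^a_\rho$ with the following property.
Given $l\in\mathbb N$ and $\delta>0$, there are an even $k\geq6$, a simply
connected projective manifold $X$, Calabi-Yau structures
$(\Omega_X,\omega_\eps)$ on $X$ with holonomy $SU(\dim X)$ for $\eps>0$, and
an open subset of $X$ biholomorphic to $U\times F_k$, on which
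\[ \Omega_X=\Omega'\wedge\Omega_F,\qquad
   \omega_\eps=\omega'_\eps+\eps\,\omega_F+E_\eps . \]
For all small $\eps$:
\begin{enumerate}
\item $(\Omega',\omega'_\eps)$ is an almost Calabi-Yau structure on $U$, at
distance less than $\delta$ from $(\Omega_1,\omega_1)$ in $C^l(U)$;
\item the forms $\omega'_\eps$ are exact and are uniformly bounded in every
$C^j(U)$;
\item the forms $E_\eps$ are exact and $E_\eps=O(\eps^\infty)$.
\end{enumerate}
\end{thm}

The construction has four steps. The first three are the lemmas below.

\begin{lem}\label{fano}
For every small $\rho$ there are $a\geq3$, a compact K\"ahler manifold
$(B,\omega_0)$ with $\Rc(\omega_0)>0$, and a holomorphic identification of a
neighborhood of $L$ in $Z\times W^a_\rho$ with an open subset of $B$, under
which
\[ \omega_0=\omega_1+\ddb u,\qquad u\ \text{smooth},\quad u=O(r^4). \]
\end{lem}
\begin{proof}{Proof.}
We use the data of Lemma~\ref{model}. For $n\geq4$ consider the
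$\CP^n$-bundle over $\CP^N$ whose points are triples
$(x,t,y)\in\C^{N+1}\times\C\times\C^n$, with $x\neq0$ and $(t,y)\neq0$, modulo
$(x,t,y)\sim(\alpha x,\beta t,\alpha^d\beta y)$. In it let
\[ B_n=\{\,y_1^2+\dots+y_n^2+P_\rho(x)\,t^2=0\,\}. \]
This hypersurface is smooth because $\{P_\rho=0\}$ is. The group $O(n)$ acts on
it, and $B_4\subset B_n$. The real and imaginary parts of $y$ and of a
variation $\dot y$ span at most four dimensions, so every tangent vector of
$B_n$ can be moved by $O(n)$ to a tangent vector of $B_4$. Therefore
\emph{an invariant $(1,1)$-form is positive on $B_n$ as soon as its restriction
to $B_4$ is positive}.

In the chart $x_0=t=1$ put $\xi=(w,y/\sqrt p)$. The equation of $B_n$ becomes
$\sum\xi_j^2=\rho^2$. So, with $a=c+n-1$, the map $(z,\xi)$ identifies an open
subset of $B_n$ with a neighborhood of $L$ in $Z\times W^a_\rho$. We take
$\rho$ so small that the formula for $H$ in Lemma~\ref{model} holds on this
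neighborhood. This condition does not depend on $n$, since $|w|\leq\rho$ on
$L$.

Let
\[ G=\log\big(H(x)|t|^2+\lambda|y|^2\big),\qquad\theta=\ddb G. \]
The form $\theta$ is globally defined and semipositive. It is positive where
$t\neq0$. The divisor $\{t=0\}$ is the product of $\CP^N$ with a quadric, and
there the kernel of $\theta$ is the tangent space of the factor $\CP^N$. By
Yau's theorem there is a K\"ahler form $\omega_A$ on $\CP^N$ with
\[ \Rc(\omega_A)=\frac{N+1}{d}\,\ddb\log H . \]
Let $A$ be a potential for it in the chart $x_0=1$. Choose a cut-off function
$\chi(x,|y|^2)$, independent of $n$, which has compact support in the chart
$x_0=t=1$ and equals $1$ near $L$. Put
\[ \omega_0=\theta+\mu\,\omega_A-\mu\,\ddb(\chi A). \]
Since $\theta>0$ on the support of $\chi$, this form is K\"ahler on $B_4$ for
small $\mu>0$, and hence on every $B_n$.

We compute its Ricci form. In the chart, $\omega_0=\ddb\Psi(x,s)$, where
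$s=|y|^2$ and $\Psi=G+\mu(1-\chi)A$. At a point of $B_4$ the directions
$y_5,\dots,y_n$ are tangent to $B_n$ and orthogonal to $B_4$, and the metric on
them is $\Psi_s=\partial\Psi/\partial s$ times the standard one. The residue
form of $B_n$ at such a point is that of $B_4$ times
$dy_5\wedge\dots\wedge dy_n$. Consequently
\begin{equation}\label{ricci}
 \Rc(B_n,\omega_0)|_{B_4}=\Rc(B_4,\omega_0)+(n-4)\,\theta',\qquad
 \theta'=-\ddb\log\Psi_s .
\end{equation}
Now $\Psi_s=\lambda e^{-G}-\mu\chi_sA$. So $\theta'=\theta$ outside the support
of $\chi$, and $\theta'>0$ on that support if $\mu$ is small. We fix such a
$\mu$. Then (\ref{ricci}) holds on all of $B_4$ by continuity, and $\theta'$ is
semipositive with the same kernel as $\theta$.

Consider a factor $\CP^N\times\{[y]\}$ of $\{t=0\}$. At its points $\omega_0$
is the orthogonal sum of $\mu\omega_A$, of a Fubini-Study form in $[y]$, and of
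$(H/\lambda|y|^2)\,i\,dt\wedge d\bar t$. Along this factor the volume form is
thus a constant multiple of $H\omega_A^N$, and the Ricci form of $B_4$
restricts to
\[ \Rc(\omega_A)-\ddb\log H=\frac{N+1-d}{d}\,\ddb\log H>0 . \]
So $\Rc(B_4,\omega_0)$ is positive on the kernel of $\theta'$. By compactness
of the unit tangent bundle of $B_4$, the right side of (\ref{ricci}) is
positive for large $n$. We fix such an $n$ and let $B=B_n$. Then
$\Rc(\omega_0)>0$ on $B$.

Near $L$ we have $\omega_0=\ddb G$, and up to a pluriharmonic function $G$
equals
\[ \log\big(e^{\lambda\Phi}+\lambda\rho^2+\lambda\tau\big)
 =\mathrm{const}+\frac{\lambda}{1+\lambda\rho^2}(\Phi+\tau)+O(r^4), \]
because $\Phi$ and $\tau$ are $O(r^2)$. The form $\omega_1$ has a potential
$\Phi+\tau+O(r^4)$. It remains only to multiply $\omega_0$ by
$(1+\lambda\rho^2)/\lambda$.
\end{proof}

Let $\nu=\dim B$, and let $\sigma$ be the potential of $\omega_1$ along $L$
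given by Lemma~\ref{potential}. For a K\"ahler form $\omega_B$ on $B$ we put,
near $L$,
\[ \psi=-\log(\omega_B^\nu/\omega_1^\nu),\qquad\text{so that}\qquad
 \Rc(\omega_B)=\ddb\psi . \]

\begin{lem}\label{flatten}
There are a K\"ahler form $\omega_B$ on $B$ and a tube $K=\{\sigma\leq s\}$
around $L$ such that $\omega_B=\omega_1$ on $K$, $\Rc(\omega_B)>0$ on
$B\setminus K$, and $\psi>0$ on a collar just outside $K$.
\end{lem}
\begin{proof}{Proof.}
We first construct a function $h$ of one variable $x$. Let
$Dh=\nu h'+2xh''$. Put $h=0$ for $x\leq1$ and $h=e^{-1/(x-1)}$ for $x$ slightly
larger than $1$. There $q=Dh$ satisfies $q'>0$ and $q''>0$. Extend $q$ to all
$x>1$ so that $q'>0$, $q''\geq0$ and $q$ is eventually affine, and extend $h$
by solving $Dh=q$. For large $x$,
\[ h=\kappa x^2+c_1x+c_2+c_3x^{1-\nu/2},\qquad\kappa>0 . \]
Cut off the last three terms on $[R,2R]$. This changes $q'$ and $xq''$ by
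$O(1/R)$. For large $R$ we obtain a function, still called $h$, such that
$h=\kappa x^2$ for $x\geq2R$ and $q=Dh$ satisfies
\begin{equation}\label{profile}
 q'>0,\qquad q'+2xq''>0\qquad\text{for all }x>1 .
\end{equation}

Next we reduce to the case in which $u=-\kappa\sigma^2$ near $L$. If
$|\nabla^jv|\leq Cr^{4-j}$ for $j\leq4$, then
\[ \Rc(\omega_1+\ddb v)=-\ddb\Delta v+O(r^2), \]
where $\Delta$ refers to $\omega_1$. So $-\ddb\Delta u>0$ along $L$. The same
holds for $u'=-\kappa\sigma^2$, since
$-\Delta u'=\kappa(2\nu+4)\sigma+O(r^3)$ by Lemma~\ref{potential}. Given
$\eta,r_0>0$, there is a cut-off $\chi(r)$, slowly varying in $\log r$, which
is $1$ near $L$, is $0$ for $r\geq r_0$, and has $|r^j\chi^{(j)}|\leq\eta$ for
$1\leq j\leq4$. For $v=u+\chi\cdot(u'-u)$,
\[ -\ddb\Delta v=-(1-\chi)\,\ddb\Delta u-\chi\,\ddb\Delta u'+O(\eta). \]
Thus $\omega_1+\ddb v$ is K\"ahler with positive Ricci form when $\eta$ and
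$r_0$ are small. We replace $u$ by $v$.

For small $s>0$ define $\omega_B=\omega_1-s^2\,\ddb\,h(\sigma/s)$ on
$\{\sigma\leq2Rs\}$, and $\omega_B=\omega_0$ elsewhere. The two definitions
match, and $\omega_B$ is K\"ahler because the perturbation of $\omega_1$ is
$O(s)$. Put $x=\sigma/s$ and $\hat\omega=\omega_1/s=\ddb x$. By
Lemma~\ref{potential}, $|\partial\sigma|^2=2sx(1+\beta)$, where $\beta\to0$ in
$C^2(\hat\omega)$ on $\{1\leq x\leq2R\}$ as $s\to0$. Computing the determinant,
\begin{equation}\label{psi}
 \psi=-(\nu-1)\log(1-sh')-\log\big(1-sh'-2sx(1+\beta)h''\big).
\end{equation}

For $x$ near $1$ the ratio $h'/h''$ is smooth and vanishes at $x=1$. So
(\ref{psi}) gives $\psi=s\,h''(x)\,\Lambda$, where $\Lambda>0$ and
$\log\Lambda$ is bounded in $C^2(\hat\omega)$ uniformly in $s$. In particular
$\psi>0$ on a collar. The function $\ell=\log h''$ has
$\ell'\sim(x-1)^{-2}$ and $\ell''=O((x-1)^{-3})$. Therefore
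\[ \frac{\ddb\psi}{\psi}=\ddb\log\psi+i\partial\log\psi\wedge\bar\partial\log\psi
 \geq(\ell'-C)\,\hat\omega+\Big(\ell''+\frac{\ell'^2}{2}\Big)
 i\partial x\wedge\bar\partial x . \]
This is positive for $1<x<x_1$, where $x_1>1$ does not depend on $s$.

On $\{x_1\leq x\leq2R\}$, formula (\ref{psi}) shows that $\psi/s-q(x)\to0$ in
$C^2(\hat\omega)$. The eigenvalues of $\ddb\,q(x)$ with respect to
$\hat\omega$ are $q'$ and $q'+2x(1+\beta)q''$. By (\ref{profile}) they have a
positive lower bound for small $s$. Hence $\ddb\psi>0$ there too.
\end{proof}

The volume form $\omega_B^\nu$ is a Hermitian metric on the ample line bundle
$\mathcal L=K_B^{-1}$, with curvature $\Rc(\omega_B)$. Near $K$ the line bundle
has the holomorphic frame $e_0=\Omega_1^{-1}$. We normalize the metric so that
$|e_0|^2=e^{-\psi}$.

\begin{lem}\label{divisors}
For a sequence of even integers $k\to\infty$ there are sections
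$f_k\in H^0(B,\mathcal L^k)$, with smooth divisors, such that:
\begin{enumerate}
\item $f_k/e_0^k\to1$ uniformly on compact subsets of the interior of $K$;
\item the functions $u_k=\frac1k\log|f_k|^2$ satisfy $e^{-u_k}\to1$ in
$L^2(B)$.
\end{enumerate}
\end{lem}
\begin{proof}{Proof.}
Fix a dense sequence $p_1,p_2,\dots$ of distinct points of $B\setminus K$, and
an integer $J$. The curvature is positive at $p_j$. So near $p_j$ there is a
holomorphic frame $e_j$ with $|e_j(p_j)|=1$ and $|e_j|<1$ elsewhere. Likewise
$|e_0|=1$ on $K$ and $|e_0|<1$ on a collar outside $K$. Take cut-offs
$\chi_0,\dots,\chi_J$ with small disjoint supports, equal to $1$ near
$K,p_1,\dots,p_J$ respectively, and put
$\tilde f=\sum_{j=0}^J\chi_je_j^k$.

The form $\bar\partial\tilde f$ is exponentially small in $k$. It is supported
in a fixed compact set on which the curvature is positive, and the curvature is
semipositive everywhere. Regard it as a $(\nu,1)$-form with values in
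$\mathcal L^{k+1}$. By the $L^2$ estimate of H\"ormander and
Demailly~\cite{demailly} there is a solution of
$\bar\partial v=\bar\partial\tilde f$ with $\|v\|_{L^2}\leq Ce^{-ck}$. Let
$f_k=\tilde f-v$. The mean value inequality on balls of radius $k^{-1/2}$
gives (1), together with
\[ |f_k(p_j)|\to1\quad(j\leq J),\qquad\sup|f_k|\leq Ck^{\nu/2}. \]
We now let $J$ tend to infinity slowly with $k$. Then (1) holds,
$u_k(p_j)\to0$ for every $j$, and $\limsup_k\sup_Bu_k\leq0$. By Bertini's
theorem, a small perturbation of $f_k$ makes its divisor smooth and keeps these
properties.

Since $\ddb u_k\geq-\Rc(\omega_B)$, the sequence $u_k$ is relatively compact in
$L^1$. Let $u_\infty$ be a quasi-plurisubharmonic limit. Then $u_\infty\leq0$
everywhere and $u_\infty=0$ on the interior of $K$. By Hartogs' lemma
$u_\infty(p_j)\geq\limsup_k u_k(p_j)=0$. An upper semicontinuous function which
is at most $0$ and vanishes on a dense set is zero. So $u_k\to0$ in $L^1$.
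Demailly and Koll\'ar~\cite[Theorem 0.2]{dk} proved that if plurisubharmonic
functions $v_k$ converge in $L^1$ to a bounded function $v$, then
$e^{-\gamma v_k}\to e^{-\gamma v}$ in $L^1_{loc}$ for every $\gamma>0$. Applied
locally with $\gamma=1$ and $\gamma=2$, this gives (2).
\end{proof}

The last step uses three known results, which we state in the form needed.
\begin{itemize}
\item[(K)] \textbf{(Ko{\l}odziej~\cite{kolodziej})} If $\phi\geq0$ is in
$L^2(B)$ and has average $1$, the equation
$(\omega_B+\ddb\varphi)^\nu=\phi\,\omega_B^\nu$ has a unique continuous
$\omega_B$-plurisubharmonic solution with $\sup\varphi=0$. If $\phi\to1$ in
$L^2$, then $\varphi\to0$ uniformly.
\item[(S)] \textbf{(Savin~\cite{savin})} Let $\sigma_k$ and $\sigma'_k$ be
smooth strictly plurisubharmonic functions on a ball, with
$(\ddb\sigma_k)^\nu=(\ddb\sigma'_k)^\nu$. If $\sigma_k$ converges smoothly to a
strictly plurisubharmonic function and $\sigma'_k-\sigma_k\to0$ uniformly, then
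$\sigma'_k-\sigma_k\to0$ smoothly on compact subsets.
\item[(T)] \textbf{(Tosatti~\cite{tosatti}, Gross, Tosatti and
Zhang~\cite{gtz}, Hein and Tosatti~\cite[Theorem 1.1]{ht})} Let $\pi:X\to B$ be
a holomorphic surjection with connected fibres from a compact Calabi-Yau
manifold, and let $\omega_\eps$ be the Ricci-flat form in the class
$\pi^*[\omega_B]+\eps[\omega_X]$, where $\omega_X$ is K\"ahler. Then
$\omega_\eps$ converges weakly to $\pi^*(\omega_B+\ddb\varphi)$, where
$\varphi$ is the continuous solution of
\[ (\omega_B+\ddb\varphi)^\nu=\mathrm{const}\cdot
 \pi_*(\Omega_X\wedge\overline\Omega_X). \]
It is smooth away from the critical values of $\pi$. Suppose that over a ball
$D$ the fibration is a product $D\times F$, where $F$ is simply connected and
has the Ricci-flat form $\omega_F\in[\omega_X|_F]$. Then on compact subsets of
$D\times F$ the form $\omega_\eps$ is uniformly equivalent to
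$\omega_{Eucl}+\eps\omega_F$, and each of its covariant derivatives with
respect to this product metric is bounded, in this metric, uniformly in $\eps$.
\end{itemize}

\begin{proof}{Proof of Theorem~\ref{main}.}
Let $U=\{\sigma<s/2\}$. We construct a manifold $X$ from each section $f_k$ of
Lemma~\ref{divisors}. Let $\mathbb P$ be the bundle of lines in
$\mathcal O\oplus\mathcal L^{\oplus(k-1)}$ over $B$, with fibre coordinates
$[t:y_1:\dots:y_{k-1}]$. Define
\[ X=\{\,y_1^k+\dots+y_{k-1}^k=f_k\,t^k\,\}\subset\mathbb P,\qquad
 \pi:X\to B . \]
Since the divisor of $f_k$ is smooth, so is $X$. If $\zeta$ is the class of
$\{t=0\}$, then each $\{y_i=0\}$ has class $\zeta+\mathcal L$, and
\[ -K_{\mathbb P}=\mathcal L+\zeta+(k-1)(\zeta+\mathcal L)
 =k(\zeta+\mathcal L)=[X]. \]
So $X$ has trivial canonical bundle.

The manifold $B$ is Fano, so it is simply connected and
$H^i(\mathbb P,\mathcal O)=0$ for $i>0$. Serre duality and the exact sequence
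of the divisor $X$ give $H^i(X,\mathcal O)=0$ for $0<i<\dim X$. The smooth
fibres of $\pi$ are simply connected, so $\pi_1(X)$ is generated by lifts of
meridians of $\{f_k=0\}$. These bound discs, because $\pi$ has local sections
through the smooth points of its singular fibres, which are reduced. So $X$ is
simply connected. By the decomposition theorem~\cite{beauville}, every
Ricci-flat K\"ahler metric on $X$ has holonomy $SU(\dim X)$.

Take local coordinates on $B$, with volume element $dx$, and trivialize
$\mathcal L$ by $dx^{-1}$, so that $f_k$ is a function $f$. Where $f\neq0$, the
substitution $y_i=f^{1/k}\eta_i$ identifies $X$ locally with the product of $B$
and $F_k$. It turns the residue form of $X$ into
\[ \Omega_X=f^{-1/k}\,dx\wedge\Omega_F . \]
It follows that $\pi_*(\Omega_X\wedge\overline\Omega_X)$ is a constant multiple
of $e^{-u_k}\omega_B^\nu$. For large $k$ the function $f_k/e_0^k$ is close to
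$1$ on a fixed neighborhood $U'$ of $\overline U$, so it has a $k$-th root
there. Hence $\pi^{-1}(U')=U'\times F_k$ and
$\Omega_X=\Omega'\wedge\Omega_F$, where
\[ \Omega'=(f_k/e_0^k)^{-1/k}\,\Omega_1\longrightarrow\Omega_1
 \quad\text{smoothly as }k\to\infty . \]

Let $\varphi_k$ solve
$(\omega_B+\ddb\varphi_k)^\nu=c_ke^{-u_k}\omega_B^\nu$, with
$\sup\varphi_k=0$. By Lemma~\ref{divisors} and (K), $c_k\to1$ and
$\varphi_k\to0$ uniformly. On a small ball in $U'$ there are biholomorphisms,
converging smoothly to the identity, which pull $\Omega_1$ back to
$\sqrt{c_k}\,\Omega'$: it is enough to change one coordinate, by a quadrature.
They pull $\sigma$ back to functions $\sigma_k$ with the same Monge-Amp\`ere
measure as $\sigma+\varphi_k$. By (S), $\varphi_k\to0$ smoothly on compact
subsets of $U'$. We now fix $k$ so large that
$(\Omega',\omega_B+\ddb\varphi_k)$ is within $\delta/2$ of
$(\Omega_1,\omega_1)$ in $C^l(U)$.

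Choose $\omega_X$ in the ample class $\zeta+2\mathcal L$ and let $\omega_\eps$
be as in (T). On $U'$ the bundle $\mathcal L$ is trivial and $\omega_B$ is
exact. So the class of $\omega_\eps$ on $U'\times F_k$ is $\eps[\omega_F]$.
Define $\omega'_\eps$ by integration along the fibres,
\[ \omega'_\eps=\pi_*(\omega_\eps\wedge\omega_F^{k-2})\Big/\int_{F_k}
 \omega_F^{k-2}, \]
and put $E_\eps=\omega_\eps-\omega'_\eps-\eps\omega_F$. Both forms are exact.
By (T), $\omega'_\eps$ is bounded in every $C^j$ and converges weakly, hence
smoothly, to $\omega_B+\ddb\varphi_k$. This proves (1) and (2).

For (3), restrict $\omega_\eps$ to a fibre, as a section of
$\Lambda^{1,1}T^*X$. By (T), its $j$-th covariant derivative along the fibre,
measured with the unscaled metric $\omega_F$, is $O(\eps^{j/2})$. On a compact
manifold a section killed by $\nabla^j$ is parallel. So, by the Poincar\'e
inequality for $\nabla^j$, the section differs from its $L^2$ projection onto
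the parallel sections by $O(\eps^{j/2})$, for every $j$. The same argument
applies to all its derivatives in the directions of $U$. The holonomy of $F_k$
is $SU(k-2)$, so a parallel section is the sum of a form on the base and a
multiple of $\omega_F$. The first term is $\omega'_\eps$ by definition. The
multiple is $\eps$, because of the cohomology class of $\omega_\eps$ on the
fibre. Therefore $E_\eps=O(\eps^\infty)$.
\end{proof}

\begin{observation}{Remark 1.}
A real-analytic Darboux chart contains small real-analytic Lagrangian tori
through any given point. So Theorem~\ref{main} applies to a neighborhood of
every point of every Calabi-Yau manifold. Notice also that $a$ and $U$ are
fixed before $l$ and $\delta$. Only the Fermat factor has growing dimension,
and its diameter tends to zero with $\eps$.
\end{observation}

\section{Families of special Lagrangian submanifolds}
We keep the hypotheses of Theorem~\ref{main} and suppose that $M$ is special
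Lagrangian. Let $M_b$, for small $b\in H^1(M,\R)$, be its deformations in $Z$,
parametrized by graphs over $M$. Let $g_b$ be their metrics, and let
$\mathcal G$ be the metric (\ref{mclean}). Denote by $g_\rho$ the metric of
$S^a\subset W^a_\rho$ and by $g_F$ that of $S^{k-2}\subset F_k$.

\begin{thm}\label{families}
For every small $\rho$ there is a ball $\mathcal D\subset H^1(M,\R)$, centered
at $0$, with the following property. Given $l$ and $\delta$, there are a
compact Calabi-Yau manifold $X$ with holonomy $SU(\dim X)$ and a smooth family
of special Lagrangian embeddings
\[ \iota_b:M\times S^a\times S^{k-2}\longrightarrow X,\qquad b\in\mathcal D, \]
such that:
\begin{enumerate}
\item the family is an open subset of the moduli space, with affine coordinate
$b$;
\item the induced metric is $g'_b+\eps g_F+O(\eps^\infty)$, where $\eps$ can be
taken arbitrarily small and $g'_b$ is a metric on $M\times S^a$ within $\delta$
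of $g_b+g_\rho$ in $C^l$, jointly in $b$;
\item the metric (\ref{mclean}) of the family is within $\delta$ of
$\mathcal G$ in $C^l(\mathcal D)$.
\end{enumerate}
\end{thm}
\begin{proof}{Proof.}
We perturb twice, first in $U$ and then in $X$.

Fix a Weinstein neighborhood of $L$ in $(U,\omega_1)$, and let $\alpha_b$ be
the harmonic form of class $b\in H^1(M,\R)=H^1(L,\R)$. Consider an almost
Calabi-Yau structure $(\Omega',\omega')$ close to $(\Omega_1,\omega_1)$, with
$\omega'$ exact. By Moser's argument, a diffeomorphism close to the identity
identifies $\omega'$ with $\omega_1$ near $L$. Rotate $\Omega'$ by a small
phase so that $\int_L\Img\Omega'=0$. The graph of $\alpha_b+dh$ is special
Lagrangian when the pull-back of $\Img\Omega'$ to it vanishes. This pull-back
has integral zero. For the structure $(\Omega_1,\omega_1)$, at $b=0$ and $h=0$,
its derivative in $h$ is the Laplacian of $L$, which is an isomorphism between
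H\"older spaces of functions with mean zero. So the implicit function theorem
gives special Lagrangian submanifolds $L'_b$, for $b$ in a fixed ball
$\mathcal D$. For $(\Omega_1,\omega_1)$ they are the $M_b\times S^a$, by
uniqueness. By elliptic regularity they converge smoothly to these, jointly in
$b$, as $(\Omega',\omega')$ converges smoothly to $(\Omega_1,\omega_1)$.

Apply this to the structures $(\Omega',\omega'_\eps)$ of Theorem~\ref{main},
used with a sufficiently large $l$ and small $\delta$. From now on $X$ is fixed
and $\eps\to0$. The submanifolds $L'_b\times S^{k-2}$ are exactly special
Lagrangian for $\Omega_X$ and the K\"ahler form
$\omega^0_\eps=\omega'_\eps+\eps\omega_F$.

Measure all tensors with a fixed metric on $U\times F_k$. Then
$\omega^0_\eps$, its inverse and their derivatives are bounded by powers of
$1/\eps$. The form $E_\eps$ has a primitive which is $O(\eps^\infty)$. So
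Moser's argument gives a diffeomorphism, $O(\eps^\infty)$-close to the
identity, which pulls $\omega_\eps$ back to $\omega^0_\eps$ near our
submanifolds. It changes $\Omega_X$ by an exact form which is $O(\eps^\infty)$.
We must therefore correct an error $O(\eps^\infty)$, of integral zero, in the
equation $\Img\Omega_X=0$.

Use the product of Weinstein neighborhoods of the two factors, and look for the
solution as the graph of $dh$ over $L'_b\times S^{k-2}$. The linearization is
the operator $h\mapsto d(|\Omega_X|\star dh)$, up to a constant, where the norm
and the Hodge star refer to $\omega^0_\eps$. Its ellipticity constants and the
norms of its coefficients are controlled by powers of $\eps$. By the Poincar\'e
inequality and the Schauder estimates, its inverse between fixed H\"older
spaces of functions with mean zero is bounded by a power of $1/\eps$. The same
is true of the second derivative of the equation, on a ball whose radius is a
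power of $\eps$. As the error is smaller than every power of $\eps$, the
contraction principle gives a solution $h=O(\eps^\infty)$. Differentiating the
equation gives the same bound for its derivatives in $b$. This defines the
embeddings $\iota_b$ and proves (2).

The corrections are Hamiltonian, so $b$ is the affine coordinate of the family.
The two spheres are simply connected, so the moduli space has dimension
$b_1(M)$, and (1) follows. Finally, (\ref{mclean}) does not change when a
family is multiplied by a fixed special Lagrangian submanifold of another
manifold, and it depends continuously on the family and on the two forms. This
proves (3).
\end{proof}

Matessi~\cite[Theorem 4.1]{matessi} considered real-analytic families $A_t$ of
metrics on $T^3$ such that $\det A_t$ does not depend on $t$ and the one-form
dual to $\partial/\partial x_1$ is harmonic for each $t$. He proved that they
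are induced on a curve of special Lagrangian tori in a local Calabi-Yau
threefold. Applying Theorem~\ref{families} to the torus $t=0$ we obtain:

\begin{cor}\label{tori}
Let $A_t$ be such a family. There is $t_0>0$ such that, for every $l$ and
$\delta$, some compact Calabi-Yau manifold contains a family of embedded
special Lagrangian submanifolds $T^3\times S^a\times S^{k-2}$, for
$|t|\leq t_0$, whose metrics on the slices $T^3\times\{\mathrm{pt}\}$ are
within $\delta$ of $A_t$ in $C^l$.
\end{cor}

At the cost of one more small factor we can drop the hypothesis that $Z$ is
Ricci-flat. Let $Y$ be the quotient of $S^1\times S^2$ by the involution which
is a reflection on $S^1$ and the antipodal map on $S^2$. This is the oriented
3-manifold $\RP^3\#\RP^3$. It is parallelizable and $b_1(Y)=0$.

\begin{lem}\label{almost}
Let $M$ be a compact real-analytic special Lagrangian submanifold of an almost
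Calabi-Yau manifold $(Z,\Omega,\omega)$, with $\omega$ real-analytic. Then
$M\times Y$ is a special Lagrangian submanifold of a Calabi-Yau manifold, in
which its deformations are the $M_b\times Y$, with the same affine coordinate
and the same metric $\mathcal G$. If $|\Omega|$ is constant on $M$, the metric
of $M\times Y$ is a product, the first factor has the metric induced from $Z$,
and $Y$ can be made arbitrarily small.
\end{lem}
\begin{proof}{Proof.}
Let $\zeta=t+i\vartheta$ be the coordinate on $\C/i\Z$. We look for a function
$\Psi(z,t)$ such that $(\Omega\wedge(-i\,d\zeta),\ddb\Psi)$ is a Calabi-Yau
structure near $M\times\{t=0\}$, with
\[ \Psi(z,0)=\Phi(z),\qquad\Psi_t(z,0)=0 . \]
The Monge-Amp\`ere equation is affine in $\Psi_{tt}$, and the coefficient of
$\Psi_{tt}$ is a multiple of $\det(\Psi_{j\bar k})\neq0$. So the
Cauchy-Kowalevsky theorem gives a solution. It is unique, hence globally
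defined along $M$ and even in $t$. Along $t=0$,
\[ \ddb\Psi=\omega+c\,|\Omega|^2\,i\,d\zeta\wedge d\bar\zeta , \]
where $c>0$ is at our disposal through the constant in the equation. Hence each
$M_b\times\{t=0\}$ is special Lagrangian.

Multiply by $W^2_{\rho'}$ and divide by the involution
$(z,\zeta,\xi)\mapsto(z,-\zeta,-\xi)$. It acts freely and preserves the
K\"ahler form. It changes the sign of $d\zeta$ and of the residue form of
$W^2_{\rho'}$, so it preserves the holomorphic volume form. In the quotient the
$M_b\times Y$ are special Lagrangian. They fill a neighborhood in the moduli
space because $b_1(Y)=0$, and (\ref{mclean}) is unchanged. The last claim
follows on taking $c$ and $\rho'$ small.
\end{proof}

\begin{cor}\label{isometric}
Let $(M,g)$ be a closed, connected, stably parallelizable Riemannian manifold.
Given $l$ and $\delta$, there are a closed Riemannian manifold $(N,g_N)$, with
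$b_1(N)=0$ and diameter less than $\delta$, and a special Lagrangian embedding
of $M\times N$ in a compact Calabi-Yau manifold with full holonomy, such that:
\begin{enumerate}
\item the induced metric lies between $(1-\delta)(g+g_N)$ and
$(1+\delta)(g+g_N)$;
\item its restriction to each $M\times\{\mathrm{pt}\}$ is within $\delta$ of
$g$ in $C^l$.
\end{enumerate}
If $\dim M=3$, then $N$ can be taken to be a product of two spheres.
\end{cor}
\begin{proof}{Proof.}
By approximation we may assume that $g$ is real-analytic. Let $Z$ be a
complexification of $M$. The complexified exponential map $v\mapsto\exp(iv)$
identifies a neighborhood of the zero section of $TM$ with a neighborhood of
$M$ in $Z$. Take $\Phi=|v|_g^2$ and $\omega=\ddb\Phi$. Near $M$ this is a
K\"ahler form for which $M$ is Lagrangian with metric $g$. As
in~\cite{matessi}, let $\Omega$ be the holomorphic extension of the volume form
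of $g$. Then $M$ is special Lagrangian and $|\Omega|$ is constant on it. Apply
Lemma~\ref{almost} and then Theorem~\ref{families}, with
$N=Y\times S^a\times S^{k-2}$ and with $Y$, $\rho$ and $\eps$ small. If
$\dim M=3$, Bryant's theorem~\cite{bryant} can be used in place of
Lemma~\ref{almost}, and $Y$ is not needed.
\end{proof}

\section{Hitchin's metric can be anything}
Hitchin's theorem says that in the affine coordinate $b$ the metric
$\mathcal G$ is a Hessian. His semi-flat K\"ahler metric is determined by it,
up to the constant scale given by the volume. Matessi's examples show that
$\det\mathcal G$ need not be constant when the ambient manifold is incomplete.
One might still hope that on a compact manifold $\mathcal G$ satisfies this
equation, or some other equation or curvature inequality. We now see that being
a Hessian is the only closed local condition which holds in general.

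\begin{cor}\label{hessian}
Let $\phi$ be a real-analytic function with positive definite Hessian near
$0\in\R^m$. There is a ball $\mathcal D$ around $0$ with the following
property. Given $l$ and $\delta$, some compact Calabi-Yau manifold with full
holonomy contains an embedded special Lagrangian submanifold with $b_1=m$,
whose moduli space has an affine chart $\mathcal D$ on which
\[ \Big\|\,\mathcal G_{ij}-\frac{\partial^2\phi}{\partial b_i\partial b_j}
 \Big\|_{C^l(\mathcal D)}<\delta . \]
\end{cor}
\begin{proof}{Proof.}
We may assume that $d\phi(0)=0$. Let $\phi^*(x)$ be the Legendre transform of
$\phi$, defined near $x=0$. On a neighborhood $Z$ of $\{x=0\}$ in
$\C^m/i\Z^m$, with coordinates $x_j+iy_j$, put
\[ \omega=\sum_jd\Big(\frac{\partial\phi^*}{\partial x_j}\Big)\wedge dy_j,
 \qquad\Omega=(-i)^m\,d(x_1+iy_1)\wedge\dots\wedge d(x_m+iy_m). \]
This is a real-analytic almost Calabi-Yau structure, and the tori
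$\{x=\mathrm{const}\}$ are special Lagrangian. For $V=\partial/\partial x_i$ we
have $\iota_V\omega=\sum_j\phi^*_{ij}\,dy_j$. So the affine coordinate is
$b=\nabla\phi^*(x)$, and (\ref{mclean}) gives
\[ \mathcal G=\sum\phi^*_{ij}\,dx_i\,dx_j=\sum\phi_{ij}\,db_i\,db_j . \]
Now apply Lemma~\ref{almost} to the torus $\{x=0\}$, and then
Theorem~\ref{families} to $T^m\times Y$.
\end{proof}

In particular, for every $m\geq1$ and every $l$, the $l$-jets of the metrics
$\mathcal G$ coming from compact Calabi-Yau manifolds are dense in the $l$-jets
of Hessian metrics on $\R^m$. Taking $\phi$ with suitable derivatives of order
at most four, we find compact examples in which the Ricci curvature of
Hitchin's semi-flat metric is positive definite at a point, and others in which
it is negative definite.

\begin{observation}{Remark 2.}
The submanifolds in Corollary~\ref{hessian} are diffeomorphic to
$T^m\times Y\times S^a\times S^{k-2}$. They are not tori, and they are not the
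fibres of a fibration of $X$. The freedom that we use comes from letting $k$
grow: the Ricci form of $B$ is approximated by divisors of weight $1/k$. Which
metrics and which moduli spaces occur in compact Calabi-Yau manifolds of a
\emph{fixed} dimension is a different question, and our method does not answer
it.
\end{observation}

\end{document}
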